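\documentclass[nofootinbib,prb,amsmath,amssymb,onecolumn]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\beps}{\bar\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Rounded van Hove singularities and a local limit theorem for chaotic trace maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the statistics of the Fibonacci trace recursion with the random initial data for which Davies predicted an arcsine law. We prove the prediction and refine it to an explicit asymptotic formula for the density of the $n$th term, with relative error tending to zero uniformly on $(-2,2)$. The formula shows that this term lies in $(-2,2)$ with probability asymptotic to $\pi^4/(16n\log\varphi)$, where $\varphi$ is the golden mean. It also shows that the inverse square root van Hove singularities become logarithmic within a distance of order $n^{-2}$ of the edges. For general cells at a random energy, the arcsine law holds if the two monodromy matrices commute somewhere inside the energy window, and can fail if they do not. All results hold for every primitive invertible tiling rule on two letters.
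\end{abstract}

\maketitle

\section{Introduction}

When most orbits of a chaotic system escape, its statistics describe the few that remain. These need not follow an invariant measure, because survival favours some initial conditions over others. A prediction of the statistics must therefore say which orbits survive and how they are weighted.

This work settles the question for the recursion
\begin{equation}\label{eq:rec}
x_{n+1}=x_nx_{n-1}-x_{n-2},
\end{equation}
which governs the discriminants of periodic operators built by the Fibonacci rule \cite{KKT,Ostlund}. Davies \cite{Davies} took $x_0,x_1$ independent and uniform on $[-2,2]$, wrote $\omega_j=\arccos(x_j/2)$ and set
\begin{equation}\label{eq:x2}
x_2=2\cos\omega_0\cos\omega_1-\Big(\frac{\omega_0}{\omega_1}+\frac{\omega_1}{\omega_0}\Big)\sin\omega_0\sin\omega_1 .
\end{equation}
He predicted that the terms falling in $[-2,2]$ have the limiting density
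\begin{equation}\label{eq:arcsine}
D(x)=\frac1{\pi\sqrt{4-x^2}},
\end{equation}
and supported this with simulations. Davies and Xiao \cite{DX} later proposed \eqref{eq:arcsine} as a candidate law for any recursion built from Hill discriminants, citing the Fibonacci case as numerical evidence. The derivation in \cite{Davies} weights each band uniformly in the Bloch momentum. Random initial data instead weight it uniformly in energy, and almost every orbit escapes. So the derivation is not a proof of convergence.

We prove \eqref{eq:arcsine} as the leading term of a local limit theorem, which also gives the survival probability and the shape of the edges. We then show that the law does not follow from the link with periodic operators alone. It appears because survival selects orbits whose two monodromy matrices almost commute.

The dynamics of \eqref{eq:rec} has been studied in depth. S\"ut\H{o} \cite{Suto} related bounded orbits to the spectrum of the Fibonacci Hamiltonian, and hyperbolicity was established in \cite{Casdagli,DG09,Cantat}; see also \cite{DGY}. Damanik and Gorodetski \cite{DG11} showed that one minus the dimension of the spectrum is comparable to the coupling when the coupling is small. Mei \cite{Mei} treated other invertible substitutions. From \cite{DG09,DG11} we borrow the idea of perturbing a toral automorphism and using centre-stable manifolds at the singular points. Energies where the monodromy matrices commute are known to be points where the spectrum has local dimension one \cite{DFG}. The escape rate that enters our formula is the one suggested by perturbation theory for the gaps \cite{SM,RS}. We prove the estimate we need for it, but claim no priority for its value. To our knowledge, none of these works determines the distribution of $x_n$.

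Section~\ref{sec:escape} introduces the tiling rules and Section~\ref{sec:stats} states the results. Section~\ref{sec:periodic} collects estimates on spectral bands, Section~\ref{sec:canonical} rewrites \eqref{eq:x2} in spectral variables, and Section~\ref{sec:dos} derives the densities. The lemmas are proved in the appendices.

\section{Escape criteria}\label{sec:escape}

A \emph{move} replaces a pair $(A,B)$ of matrices in $\mathrm{SL}(2,\R)$ by $(B,A)$, $(AB,B)$ or $(BA,B)$. The last two are \emph{product moves}. A \emph{rule} is a finite sequence of moves. Let $Q$ be the matrix whose rows count the letters in the two new words. We assume that $Q^p$ has positive entries for some $p\ge1$. These rules are the primitive invertible substitutions \cite{WW}. Since $\det Q=\pm1$, the leading eigenvalue $\Lambda>1$ is irrational, with eigenvector $e_u=(1,\rho)$ for an irrational $\rho>0$.

Let $(A_n,B_n)$ be the pair after $n$ applications of the rule, called \emph{generations}, and put
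\[
\bx_n=(x_n,y_n,z_n)=(\tr A_n,\tr B_n,\tr A_nB_n).
\]
The moves send $(x,y,z)$ to $(y,x,z)$ or $(z,y,yz-x)$. Hence $\bx_{n+1}=T\bx_n$, where $T$ and $T^{-1}$ are polynomial maps. The Fibonacci rule $(A,B)\mapsto(B,AB)$ gives \eqref{eq:rec}, with $\bx_n=(x_n,x_{n+1},x_{n+2})$ and $\Lambda=\varphi$.

Each move preserves the Fricke--Vogt invariant $I=x^2+y^2+z^2-xyz-4=-\det(AB-BA)$. We shall use it in the form
\begin{equation}\label{eq:inv}
(2z-xy)^2=(4-x^2)(4-y^2)+4I .
\end{equation}
If $|x|<2$, conjugating $A$ to a rotation shows that $I\ge0$, with equality exactly when $A$ and $B$ commute. We write $\eps=\sqrt I$. Commuting rotations with angles $\theta=(a,b)$ give
\begin{equation}\label{eq:Phi}
\Phi(\theta)=(2\cos a,2\cos b,2\cos(a+b)),\qquad T\circ\Phi=\Phi\circ Q .
\end{equation}
The surface $\mathbb S=\Phi(\R^2)$ has four cone points $\Phi(\pi\mathbb Z^2)$, away from which $\Phi$ is a covering map.

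We say that a triple \emph{survives} if $\min(|x|,|y|)<2$, and has \emph{escaped} otherwise. The following is a version of S\"ut\H{o}'s criterion \cite{Suto}.

\begin{lemma}\label{lem:escape}
Suppose that $|x_0|,|y_0|<2$.
(a) An escaped triple stays escaped, and each later product move creates a trace of modulus at least $\max(|x|,|y|)+\eps$.
(b) If $n=0$ or $\bx_{n-1}$ survives, then $\bx_n$ is bounded in terms of an upper bound for $\eps$, and its distance from $\mathbb S$ tends to zero with $\eps$. Both statements are uniform in $n$.
\end{lemma}

\section{Statistics of surviving orbits}\label{sec:stats}

Throughout, $s=\sqrt{4-x^2}$ for $|x|<2$. Define
\begin{equation}\label{eq:defs}
\kappa=\frac{2\log\Lambda}{\pi^2},\qquad
D_\eps(x)=\frac{2}{\pi^2s}\arctan\frac s\eps,\qquad
G(u)=\frac2\pi\int_0^\infty e^{-t}\arctan\frac ut\de t .
\end{equation}

\begin{theorem}\label{thm:main}
Let $x_0,y_0$ be independent and uniform on $[-2,2]$. Let $z_0$ be the right side of \eqref{eq:x2}, with $\omega_0=\arccos(x_0/2)$ and $\omega_1=\arccos(y_0/2)$. For any rule, the law of $x_n$ restricted to $(-2,2)$ has a density satisfying
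\begin{equation}\label{eq:main}
f_n(x)=(1+o(1))\,\frac{\pi^4}{16\,n\log\Lambda}\;\frac{G\big(\kappa n\sqrt{4-x^2}\big)}{\pi\sqrt{4-x^2}}
\end{equation}
as $n\to\infty$, uniformly in $x\in(-2,2)$.
\end{theorem}

The function $G$ increases from $0$ to $1$. Dominated convergence therefore gives
\[
P(|x_n|<2)\sim\frac{\pi^4}{16\,n\log\Lambda},
\]
and the law of $x_n$ conditioned on $|x_n|<2$ converges to \eqref{eq:arcsine} in total variation. Since $\sum1/n$ diverges, so does the law obtained by pooling the first $N$ terms, which is the quantity plotted in \cite{Davies}.

At the edges, $G(u)\sim\frac2\pi u\log(1/u)$ as $u\to0$. Hence
\[
f_n(x)\sim\frac18\log\frac1{n^2(4-x^2)}\qquad\text{when } n\to\infty \text{ and } n^2(4-x^2)\to0 .
\]
Thus the singularities are logarithmic at each large finite $n$, with a leading coefficient that does not depend on the rule.

For the other two results, let $A(E)$ and $B(E)$ be the monodromy matrices of $u''+(V+E)u=0$ across two cells with arbitrary piecewise continuous potentials. (In \cite{Davies}, $\lambda=-E$.) A compact interval $J$ is \emph{admissible} if $|x_0|,|y_0|<2$ on it. Let $3J$ be the concentric interval of triple length. We call $J$ \emph{$\delta$-flat} at level $\beps>0$ if $3J$ is admissible and $|\eps/\beps-1|\le\delta$ on $3J$. Put
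\[
\sigma_n=\{E:|x_n|<2\},\quad \Sigma_n=\{E:\bx_n\text{ survives}\},\quad \mu_n=|\sigma_n\cap J|,\quad
f_n^J(x)=\sum_{E\in J:\,x_n(E)=x}\frac1{|x_n'(E)|}.
\]
If $E$ is uniform on $J$, then $f^J_n/\mu_n$ is the density of $x_n$ conditioned on $|x_n|<2$. We fix the rule, the two cell lengths and a bound for $|V|$ and $|E|$. Constants may depend on these, but not otherwise on the potentials.

\begin{theorem}\label{thm:flat}
For every $\eta>0$ there is $\delta>0$ with the following property. Given $l>0$, there are $\eps_0>0$ and $n_0$ such that, if $J$ is $\delta$-flat at level $\beps\le\eps_0$ and $|J|\ge l$, then
\begin{equation}\label{eq:flat}
\Big|\frac{f^J_n(x)}{\mu_nD_{\beps}(x)}-1\Big|\le\eta,\qquad
\Big|\log\frac{\mu_n}{|J|}+\kappa\beps n\Big|\le\eta(1+\beps n)
\end{equation}
for all $n\ge n_0$ and all $|x|<2$.
\end{theorem}

So at a small fixed value of the invariant, the conditional density levels off at about $2/(\pi^2\beps)$ at the edges, however large $n$ is.

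\begin{theorem}\label{thm:dich}
Fix the cells, and let $E$ be uniform on an admissible interval $J$.
(a) If $A(E)$ and $B(E)$ commute at an interior point of $J$, then $f_n^J/\mu_n\to D$ in $L^1$.
(b) If they commute nowhere on $J$, then $\mu_n$ decays exponentially and almost every energy in $J$ escapes. If, in addition, the two endpoints of $J$ escape, then $f^J_n/\mu_n$ lies between two positive constants on $(-2,2)$ for all large $n$ with $\mu_n>0$. In particular, it has no van Hove singularity and does not converge to $D$.
\end{theorem}

\section{Periodic operators}\label{sec:periodic}

Let $M(E)$ be the monodromy matrix of any word in the two cells, with length $L$ and discriminant $\Delta=\tr M$. We use four classical facts. The first three are standard Floquet and oscillation theory \cite{Eastham,MO}, and the fourth is from \cite{Moser,DS}.

\begin{enumerate}
\item[(F1)] $\Delta$ is a real entire function of order $1/2$, and all solutions of $\Delta=x\in[-2,2]$ are real. The \emph{bands} are closed intervals mapped monotonically onto $[-2,2]$. Consecutive bands are separated by a closed \emph{gap}, possibly a point, in whose interior $|\Delta|>2$.
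\item[(F2)] Inside a band, $\Delta'M_{12}<0$.
\item[(F3)] $\Delta=2\cos k$, where $k$ is holomorphic with $\operatorname{Im}k>0$ in the upper half-plane and continuous up to $\R$. On $\R$, $\operatorname{Re}k$ starts from $0$, increases by $\pi$ across each band and is constant elsewhere. Moreover, $\operatorname{Re}k/\pi$ differs by at most an absolute constant from the number of zeros of a nonzero real solution in one period. Hence $\operatorname{Re}k$ is additive under concatenation of two words, up to an absolute constant.
\item[(F4)] Inside a band, $\mathrm d(k^2)/\mathrm dE\ge L^2$. Since $k=O(L)$ at bounded energies, the bands of $x_n$ and $y_n$ there have length $O(\Lambda^{-n})$.
\end{enumerate}

If $|\tr M|<2$, the traceless part of $M$ is timelike for the Lorentzian form $\tr(XY)$, and the sign of $M_{12}$ gives its time orientation. This sign is unchanged by conjugation in $\mathrm{SL}(2,\R)$. The pairing of the traceless parts of $A$ and $B$ is $z-xy/2$. So (F2) gives, for every pair of words,
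\begin{equation}\label{eq:orient}
(2z-xy)\,x'y'<0\qquad\text{wherever }|x|,|y|<2 .
\end{equation}

To \emph{rescale} on an interval means to map it onto $[0,1]$ by an increasing affine change of variable $E\mapsto\tau$. Rescaled bands form a normal family, uniformly in the generation.

\begin{lemma}\label{lem:normal}
If one of $x_n,y_n$ has modulus less than $2$ throughout the interior of an admissible interval, then $\bx_n$ rescaled on that interval is bounded on each complex disc $|\tau|\le R$ by a constant $C(R)$. The same bound holds for $x_n$ alone rescaled on any of its bands, admissible or not.
\end{lemma}

\begin{lemma}\label{lem:slope}
If $\B$ is a band of $x_n$ and $I\ge0$ on $3\B$, then $c\sqrt{4-x_n^2+I}\le|\B|\,|x_n'|\le C$ on $\B$.
\end{lemma}

When the invariant is not small, escape is fast.

\begin{lemma}\label{lem:porous}
For each $\eps_1>0$ there are $c,C>0$ such that $|\Sigma_n\cap J|\le C|J|(\Lambda^n|J|)^{-c}$ whenever $J$ is admissible and $\eps\ge\eps_1$ on $J$.
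\end{lemma}

When it is small, a typical band is close to a uniformly placed straight segment on the torus. A \emph{weak sequence} is a sequence of choices of potentials, $J$ and $n$ such that $3J$ is admissible, $\max_{3J}\eps\to0$ and $\Lambda^n|J|\to\infty$. No relation between $n$ and $\eps$ is imposed.

\begin{lemma}\label{lem:typical}
(a) Along a weak sequence, $|(\Sigma_n\setminus\sigma_{n+m})\cap J|=o(|\Sigma_n\cap J|+\Lambda^{-n})$ for each fixed $m\ge0$.

(b) Suppose also that $\Lambda^n\mu_n\to\infty$. Choose $E$ uniformly in $\sigma_n\cap J$ and rescale $\bx_n$ on the band containing $E$. In the topology of locally uniform convergence, the result converges in law to
\begin{equation}\label{eq:segment}
\tau\mapsto\Phi(\alpha+\pi\tau,\ \beta+\pi\rho\tau),\qquad(\alpha,\beta)\text{ uniform on }\{0,\pi\}\times\R/2\pi\mathbb Z .
\end{equation}

(c) If $m$ is large and $\eps$ is small enough, depending on $m$, on an admissible band $\B$ of $x_n$ with $n\ge p$, then $\B$ contains bands of $x_{n+m}$ of total length at least $|\B|/2$.
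\end{lemma}

Orbits escape only near the cone points, and they linger there first. It is easier to count them when they arrive than when they leave.

\begin{lemma}\label{lem:loss}
For each small $r>0$ there is a set $H\subset\R^3$ with the following property. Put $U_n=\{E\in\Sigma_n\cap J:\bx_n\notin H\}$. Along a weak sequence of $\delta$-flat intervals with $\delta\le1/2$ and $\Lambda^n\mu_n\to\infty$, eventually
\[
|U_n|=(1+O(r))\mu_n,\qquad |U_{n-1}|-|U_n|=(1+O(r+\delta))\,\kappa\beps\,\mu_n .
\]
\end{lemma}

We also need an elementary consequence of Taylor's formula. If $g\ge0$ on $[\tau-h,\tau+h]$, then
\begin{equation}\label{eq:taylor}
|g'(\tau)|\le g(\tau)/h+\tfrac12h\max|g''| .
\end{equation}

\section{Canonical example}\label{sec:canonical}

In Theorem~\ref{thm:main}, put $\omega_0^2=E+v$ and $\omega_1^2=E-v$. Then $\bx_0$ is the triple for two unit cells with constant potentials $\pm v$. The variables range over $|v|<E<\pi^2-|v|$. The Jacobian and \eqref{eq:inv} give
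\begin{equation}\label{eq:ensemble}
\frac{\mathrm dx_0\,\mathrm dy_0}{16}=\frac S8\de E\de v,\qquad I=4v^2S^2,\qquad S=\frac{\sin\omega_0\sin\omega_1}{\omega_0\omega_1}\in(0,1].
\end{equation}
The formula for $I$ continues analytically to all real $E$, so Lemma~\ref{lem:slope} applies to every band. The density in Theorem~\ref{thm:main} is
\begin{equation}\label{eq:fn}
f_n(x)=\int\sum_{E:\,x_n(E,v)=x}\frac{S}{8\,|\partial_Ex_n|}\de v .
\end{equation}

We need the distribution of small values of $\eps=2|v|S$. Let
\[
h_t(E)=\frac1t\int\frac S8\,\mathbf 1_{\{\eps\le t\}}\de v .
\]
With $w=\pi^2-E$ we have $S\asymp w^2-v^2$. On $|v|\le w/2$, the condition $\eps\le t$ confines $v$ to a set of length $O(t/w^2)$, on which $S=O(w^2)$. On $w/2<|v|<w$, it forces $S\le t/w$. So $h_t$ is uniformly bounded. For fixed $E$ and $v_0>0$, the range $|v|\ge v_0$ contributes at most $|\{v:S\le t/2v_0\}|/(16v_0)$, which tends to zero with $t$. Near $v=0$ the condition defines an interval of length asymptotic to $t/S(E,0)$. Therefore
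\begin{equation}\label{eq:ht}
h_t\le C,\qquad h_t(E)\to\tfrac18\ \text{ as }t\to0\quad(0<E<\pi^2),
\end{equation}
and the whole limit comes from $|v|<v_0$. In particular, $P(\eps\le t)\sim\pi^2t/8$.

\section{Density of states}\label{sec:dos}

\subsection*{Proof of Theorem~\ref{thm:flat}}

\emph{The profile.} Take a weak sequence of $\delta$-flat intervals with $\Lambda^n\mu_n\to\infty$. Let $x\in(-2,2)$ vary along it; we may assume that $x$ converges in $[-2,2]$. For a band $\B$, put
\[
\chi(\B)=\big(|\B|\,|x_n'|\,D_{\beps}(x)\big)^{-1},
\]
evaluated at the root of $x_n=x$ in $\B$. Since $D_\eps\asymp1/(s+\eps)$, Lemma~\ref{lem:slope} shows that $\chi$ is bounded. The two bands at the ends of $J$ have vanishing weight. So $f^J_n(x)/(\mu_nD_{\beps}(x))$ equals, up to $o(1)$, the mean of $\chi$ over the random band of Lemma~\ref{lem:typical}(b).

By Skorokhod's representation we may suppose that the rescaled bands converge almost surely to \eqref{eq:segment}. The second angle $b_*$ of this segment at the limiting root is uniformly distributed, so $\sin b_*\ne0$ almost surely. Near the root we can therefore write
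\[
y_n=2\cos b,\quad x_n=2R\cos\psi,\quad z_n=2R\cos(\psi+b),\qquad R^2=1+\frac{I}{4\sin^2b}.
\]
Here $(\psi,b)$ converges in $C^1$ to the angles in \eqref{eq:segment}. The function $g=R^2-1$ is positive and tends to zero in $C^2$. Taking $h$ to be an arbitrarily large fixed multiple of $\sqrt g$ in \eqref{eq:taylor} gives $\mathrm dR/\mathrm d\tau=o(\eps)$. At the root, $4R^2\sin^2\psi=s^2+I/\sin^2b$. Consequently
\[
|\B|\,|x_n'|=(1+O(\delta)+o(1))\,\pi\sqrt{s^2+\beps^2/\sin^2b_*}\,.
\]
The substitution $u=\cos b$ gives
\[
\frac1\pi\int_0^\pi\frac{\mathrm db}{\pi\sqrt{s^2+\beps^2/\sin^2b}}
=\frac1{\pi^2}\int_{-1}^1\frac{\mathrm du}{\sqrt{s^2+\beps^2-s^2u^2}}=D_{\beps}(x).
\]
By bounded convergence, the mean of $\chi$ is $1+O(\delta)+o(1)$.

\emph{The mass.} Choose $r$ and $\delta$ small in terms of $\eta$. Since the sequences above were arbitrary, there are $\eps_0$ and $K$ such that the first estimate in \eqref{eq:flat} and both estimates of Lemma~\ref{lem:loss} hold whenever $\beps\le\eps_0$ and
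\begin{equation}\label{eq:K}
\Lambda^n\mu_n\ge K .
\end{equation}
By Lemma~\ref{lem:typical}(a) we may also require that \eqref{eq:K} implies $\mu_{n+1}\ge\mu_n/\Lambda$. So if \eqref{eq:K} holds at one generation $n_1$, it holds at all later ones. Multiplying the ratios $|U_j|/|U_{j-1}|$ then gives
\begin{equation}\label{eq:product}
\mu_n=(1+O(r))\,\mu_{n_1}\exp\big[-(1+O(r+\delta+\beps))\,\kappa\beps\,(n-n_1)\big],\qquad n\ge n_1 .
\end{equation}

Fix $n_0$ with $\Lambda^{n_0}l\ge2K$. It remains to show that $\mu_{n_0}/|J|\to1$ as $\beps\to0$, for then we decrease $\eps_0$ and apply \eqref{eq:product} with $n_1=n_0$. The entire functions $x_{n_0}(E)$ form a normal family as the potentials vary. Their limits are nonconstant, because $x_{n_0}\to\infty$ uniformly as $E\to-\infty$. On $J$ the point $\bx_0$ approaches the invariant surface $\mathbb S$. So each limit lies in $[-2,2]$ on the limiting interval, and equals $\pm2$ at only finitely many of its points. This proves the claim. \qed

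We shall also need an upper bound on short intervals, at every level $\beps$. There are $\delta_1,c,C>0$ such that, for large $n$,
\begin{equation}\label{eq:upper}
f_n^J(x)\le C|J|e^{-c\beps n}D_{\beps}(x)\qquad\text{if $J$ is $\delta_1$-flat and }|J|\ge\Lambda^{-n/2}.
\end{equation}
To see this, fix small $r$ and $\delta_1$ and the corresponding $\eps_0,K$ in \eqref{eq:K}. By Lemma~\ref{lem:slope}, $f^J_n\le C(\mu_n+\Lambda^{-n})D_{\beps}$. As $\beps$ is bounded, it suffices to show that $\mu_n\le C|J|e^{-c\beps n}$. For $\beps>\eps_0$ this follows from Lemma~\ref{lem:porous}. Otherwise put $n_1=\lceil3n/4\rceil$. If \eqref{eq:K} holds at $n_1$, use \eqref{eq:product}. If not, Lemma~\ref{lem:typical}(a) gives $\mu_n\le|\Sigma_{n_1}\cap J|\le C\Lambda^{-n_1}\le C|J|\Lambda^{-n/4}$.

\subsection*{Proof of Theorem~\ref{thm:dich}}

(a) Let $I(E_0)=0$ with $E_0$ interior to $J$. Then $\bx_n(E_0)\in\mathbb S$, so $E_0$ lies in a band of $x_n$ for every $n$. These bands shrink to $E_0$. Iterating Lemma~\ref{lem:typical}(c) gives $\mu_n\ge c_m2^{-n/m}$ for every large $m$ and all large $n$. Thus $\mu_n$ decays more slowly than any exponential.

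Given $\eps_1>0$, cut $J$ into finitely many intervals $J_i$ with $3J_i$ admissible, such that either $\eps\ge\eps_1$ on $J_i$ or $\eps\le2\eps_1$ on $3J_i$. Those of the first kind contribute $o(\mu_n)$, by Lemma~\ref{lem:porous}. So do those with $|\sigma_n\cap J_i|\le\Lambda^{-n/2}$. On a segment \eqref{eq:segment} with $\tau$ uniform, the first coordinate has density $D$. By Lemma~\ref{lem:typical}(b) and Scheff\'e's lemma, the conditional density on each remaining $J_i$ is as close to $D$ in $L^1$ as we wish, once $\eps_1$ is small and $n$ is large.

(b) The first assertions follow from Lemma~\ref{lem:porous}. If the endpoints escape, then $\sigma_n\cap J$ eventually consists of the interiors of whole bands. Summing Lemma~\ref{lem:slope} over them gives $c\le f_n^J/\mu_n\le C/\min_J\eps$. \qed

\subsection*{Proof of Theorem~\ref{thm:main}}

Put
\[
\Psi_n(x)=\int_0^\infty e^{-\kappa n\eps}D_\eps(x)\de\eps=\frac{G(\kappa ns)}{\kappa n\,\pi s}.
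\]
We must show that $f_n=(1+o(1))\frac{\pi^2}8\Psi_n$ uniformly. The ratio $D_{t\eps}/D_\eps$ lies between $1$ and $1/t$. Hence replacing $\kappa$ by $t\kappa$ changes $\Psi_n$ by a factor between $1$ and $1/t$. Also
\begin{equation}\label{eq:Psi}
\Psi_n\ge c\int_0^{1/n}\frac{\mathrm d\eps}{s+\eps}\ge\frac cn\log\Big(1+\frac1s\Big).
\end{equation}
Fix a small $\eta>0$. We split \eqref{eq:fn} into three parts. The constants $c,C$ below do not depend on $\eta$.

\emph{Main part.} Take $\delta\le\eta$ from Theorem~\ref{thm:flat}. Partition $[\eta,\pi^2-\eta]$ into equal short intervals $J$, and let $S_J$ be the value of $S$ at the midpoint of $J$ when $v=0$. If the intervals are short enough and $v_0$ is small enough, each $J$ is $\delta$-flat at level $2|v|S_J\le\eps_0$ for $0<|v|\le v_0$. Apply Theorem~\ref{thm:flat} and substitute $\eps=2|v|S_J$. The factor $S_J$ cancels, and the rectangle $[\eta,\pi^2-\eta]\times[-v_0,v_0]$ contributes
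\[
(1+O(\eta))\sum_J\frac{|J|}8\int_0^{2v_0S_J}e^{-(\kappa+O(\eta))n\eps}D_\eps\de\eps=(1+O(\eta))\frac{\pi^2}8\Psi_n
\]
for large $n$. The omitted tails are exponentially small, so \eqref{eq:Psi} absorbs them.

\emph{Intermediate part.} Let $d$ be the distance from $E$ to the ends of $(|v|,\pi^2-|v|)$, so that $|\partial_E\log S|\le C/d$. For each $v\neq0$, cover the remaining points with $d\ge\Lambda^{-n/3}$ by non-overlapping dyadic intervals whose lengths are comparable to a small fixed multiple of $d$. For large $n$ these satisfy the hypotheses of \eqref{eq:upper}. When $|v|\le v_0$ they avoid $[2\eta,\pi^2-2\eta]$.

Let $\mathcal E$ be the event that $|v|>v_0$ or $E\notin[2\eta,\pi^2-2\eta]$. By \eqref{eq:upper}, this part contributes at most $C\,\mathbb E[e^{-cn\eps}D_\eps\mathbf 1_{\mathcal E}]$. By \eqref{eq:ht}, $P(\eps\le t,\mathcal E)\le\eta t$ for all $t$ up to some $t_0>0$. Since $e^{-cn\eps}D_\eps$ decreases with $\eps$, the contribution is at most $C\eta\Psi_n+Ce^{-cnt_0}/t_0$. For large $n$ this is $O(\eta)\Psi_n$.

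\emph{Boundary part.} The bands meeting $\{d<\Lambda^{-n/3}\}$ have total length $O(\Lambda^{-n/3})$. By Lemma~\ref{lem:slope} and $S\le1$, a root in a band $\B$ contributes at most
\[
\frac{CS|\B|}{s+|v|S}\le\frac{C|\B|}{s+|v|}.
\]
Summing and integrating over $v$ gives $O(\Lambda^{-n/3}\log(1+1/s))$, which is $o(\Psi_n)$ by \eqref{eq:Psi}.

All three estimates are uniform in $x$. Letting $n\to\infty$ and then $\eta\to0$ proves \eqref{eq:main}. \qed

\section{Conclusions}

The arcsine law predicted in \cite{Davies} holds for the initial data \eqref{eq:x2}, as a law conditioned on an event of probability of order $1/n$. The survivors have $\sqrt I$ of order $1/n$. Each small value of the invariant contributes a bounded profile $D_\eps$, and their mixture is \eqref{eq:main}. The inverse square root singularity emerges only as this mixture concentrates on commuting matrices.

Three questions remain open here. Our compactness arguments give no rate for the $o(1)$ in \eqref{eq:main}. In case (b) of Theorem~\ref{thm:dich} we bound the conditional densities but do not prove that they converge. Finally, non-invertible rules do not preserve $I$ and would need a different method.

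\appendix

\section{Escape criterion}

\begin{proof}[Proof of Lemma~\ref{lem:escape}]
(a) Consider the condition
\[
|x|,|y|\ge2,\qquad z/(xy)\ge1/2 .
\]
By \eqref{eq:inv} it implies $|z|\ge|xy|/2+\eps\ge\max(|x|,|y|)+\eps$. If $|y|,|z|\ge2$ and $|x|\le|z|$, then the triple $(z,y,yz-x)$ satisfies the condition. So it holds at the first escape and is preserved by every move.

(b) Suppose that two entries of a triple are $2\cos a$ and $2\cos b$. By \eqref{eq:inv} and the symmetry of $I$, the third is within $\eps$ of one of $2\cos(a\pm b)$. Such a triple is within $\eps$ of $\mathbb S$. This applies to $\bx_0$.

If $n>p$ and $\bx_{n-1}$ survives, then one of $A_{n-1},B_{n-1}$ has trace in $(-2,2)$. It was created by a product move during the previous $p$ generations. Just before that move we had $|z|<2$ and, by (a), $\min(|x|,|y|)<2$. In all cases, then, $\bx_n$ is the image under boundedly many moves of a point within $\eps$ of $\mathbb S$. The moves are polynomial and preserve $\mathbb S$.
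\end{proof}

\section{Shape of a band}

\begin{proof}[Proof of Lemma~\ref{lem:normal}]
Suppose first that a rescaled discriminant $\Delta$ is bounded on $[0,1]$ and that $\operatorname{Re}k$ has bounded increment there. After subtracting a multiple of $2\pi$, $k$ is bounded on $[0,1]$. The function
\[
h=\operatorname{Im}\frac{-1}{k+\mathrm i}=\frac{1+\operatorname{Im}k}{|k+\mathrm i|^2}
\]
is positive, bounded and harmonic in the upper half-plane, and it is bounded below on $[0,1]$. By Poisson's formula it is bounded below on the segment $\operatorname{Im}\tau=R$, $|\operatorname{Re}\tau|\le R$. Since $h\le1/(1+\operatorname{Im}k)$, this bounds $\operatorname{Im}k$, and hence $\Delta$, on that segment. By (F1) and Hadamard factorisation, $|\Delta|$ increases with $|\operatorname{Im}\tau|$. So $\Delta$ is bounded on $|\tau|\le R$. This proves the second assertion.

For the first, the case $n<p$ is trivial. Otherwise, the word whose trace has modulus less than $2$ contains both $A_{n-p}$ and $B_{n-p}$, and its $\operatorname{Re}k$ increases by at most $\pi$. By (F3), the increments for $A_{n-p}$, $B_{n-p}$ and their product are bounded. Their traces are bounded on the interval by Lemma~\ref{lem:escape}. Apply the previous paragraph to $\bx_{n-p}$, and then apply $T^p$.
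\end{proof}

Any limit $\Delta$ of discriminants rescaled on their bands maps $[0,1]$ monotonically onto $[-2,2]$. By Hurwitz's theorem, it takes values in $[-2,2]$ only on $\R$. Therefore:
\begin{equation}\label{eq:crit}
\Delta'\ne0\text{ at real points where }|\Delta|<2,\qquad\text{and the zeros of }\Delta^2-4\text{ are at most double.}
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:slope}]
We first show that a gap of $x=\tr A$ on which $I\ge0$ contains a point where $x^2-4\ge I$. We may assume that $I>0$ on the gap. Near the gap, diagonalise $AB-BA$ by a continuous conjugation in $\mathrm{SL}(2,\R)$. This matrix is orthogonal to $A$ and $B$ for the trace form, so each of $A$ and $B$ now has equal diagonal entries. Call their off-diagonal entries $a_1,a_2$ and $b_1,b_2$. Then
\[
a_1a_2=x^2/4-1,\qquad a_1b_2-a_2b_1=\pm\eps,\qquad a_1b_2+a_2b_1=z-xy/2,
\]
where the sign $\pm$ is constant.

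In the two adjacent bands $a_1a_2<0$, and by (F2) $a_1$ has opposite signs in them. Inside the gap $a_1a_2>0$, and $(a_1,a_2)$ is never zero. Hence $a_1=0$ at one end of the gap and $a_2=0$ at the other. It follows that $z-xy/2$ changes sign across the gap. Where it vanishes, \eqref{eq:inv} gives $4I=(x^2-4)(4-y^2)\le4(x^2-4)$, as claimed.

The upper bound in the lemma follows from Lemma~\ref{lem:normal}. Suppose that the lower bound fails along rescaled discriminants $\Delta_i\to\Delta$ at points $\tau_i\to\tau$. Then $\Delta'(\tau)=0$. By \eqref{eq:crit} we may assume, up to sign, that $\Delta(\tau)=2$ and $\Delta''(\tau)<0$. So $\Delta_i$ has a local maximum at some $c_i\to\tau$, lying in a gap of length $O(|\tau_i-c_i|)$, and
\[
\Delta_i'(\tau_i)^2\asymp|\tau_i-c_i|^2\asymp\big(\Delta_i(c_i)^2-4\big)+\big(4-\Delta_i(\tau_i)^2\big).
\]
By the claim, $I=O(|\tau_i-c_i|^2)$ somewhere in that gap. The rescaled $I$ is nonnegative and bounded in $C^2$ on $[-1,2]$, so \eqref{eq:taylor} shows that $\sqrt I$ is uniformly Lipschitz near $[0,1]$. Hence $I(\tau_i)=O(\Delta_i'(\tau_i)^2)$ as well. This is a contradiction.
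\end{proof}

\section{Exponential escape}

\begin{proof}[Proof of Lemma~\ref{lem:porous}]
Let $J'\subset J$ be any interval and let $P$ be its closed middle third. Let $t$ be the last generation at which one of $x_t,y_t$ has modulus less than $2$ throughout $P$. By (F4), $\Lambda^t|J'|\le C$. At generation $t+1$, each of $|x|$ and $|y|$ is at least $2$ somewhere on $P$. We claim that some point of $P$ has escaped after at most $1+8/\eps_1$ further product moves.

Suppose that none has. A closest pair of points of the sets $\{|x|\ge2\}$ and $\{|y|\ge2\}$ in $P$ bounds an interval $W$ inside which $|x|,|y|<2$. After changing the signs of $A$ and $B$ if necessary, $x=2$ at one end of $W$ and $y=2$ at the other. Then $x'y'<0$ inside $W$, so \eqref{eq:orient} and \eqref{eq:inv} give
\[
2z=xy+\sqrt{(4-x^2)(4-y^2)+4I}\qquad\text{on }W .
\]
Let $\Xi\in(-4,4)$ be the value of $x$ at the $y$-end plus the value of $y$ at the $x$-end. Exchanging $A$ and $B$ does not change $\Xi$.

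A product move replaces $x$ by $z$. We have $z>-2$ on $W$, and $z>2$ at the point where $x=y$. At the $y$-end $z=x+\eps$, which is less than $2$ because this point has not escaped. So there is a smaller interval of the same type with the same $y$-end. As $y$ is monotone on $W$, the move increases $\Xi$ by at least $\eps_1$. This proves the claim.

By Lemma~\ref{lem:escape}(a), there is $m=m(\eps_1)$ such that $|x_{t+m}|,|y_{t+m}|\ge3$ at the escaped point. By Lemma~\ref{lem:normal}, $\bx_{t+m}=T^m\bx_t$ has derivative $O(1/|J'|)$ on $J'$. So a subinterval of $J'$ of length $c|J'|$ has escaped by generation $\log_\Lambda(1/|J'|)+C$.

Now divide $J$ repeatedly into $N\ge2/c$ equal parts. At least one part of each interval can be discarded at each stage. Hence $|\Sigma_n\cap J|\le(1-1/N)^j|J|$ whenever $N^j\le c'\Lambda^n|J|$, and the lemma follows.
\end{proof}

\section{Distribution of bands}

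A \emph{limit curve} is a locally uniform limit of triples $\bx_n$, with $n\ge p$, rescaled on admissible bands of $x_n$ or $y_n$ on which $\max\eps\to0$. By Lemma~\ref{lem:normal}, every such sequence of bands has a convergent subsequence, and the set of limit curves is compact. By Lemma~\ref{lem:escape}(b) and \eqref{eq:crit}, a limit curve has the form $\Phi\circ\theta$ on $(0,1)$, with $\theta$ analytic and $\theta'\ne0$.

Write $(a,b)=Q^{-p}\theta$. Passing to the limit in \eqref{eq:orient} at generation $n-p$ gives $a'b'\sin^2a\sin^2b\ge0$. If $\sin a\sin b$ vanishes identically, then $a$ or $b$ is constant. In either case $a'b'\ge0$ everywhere. Since $Q^p$ is positive, we may replace $\theta$ by $-\theta$ if necessary and conclude that
\begin{equation}\label{eq:cone}
\text{both components of $\theta'$ are positive on }(0,1).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:typical}]
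(a) By \eqref{eq:cone}, the first component of $Q^m\theta$ is strictly increasing. So the first coordinate of $\Phi(Q^m\theta)$ lies in $(-2,2)$ almost everywhere. By compactness, $\sigma_{n+m}$ fills all but a fraction $o(1)$ of each band of $x_n$ or $y_n$ that meets $J$. These bands cover $\Sigma_n\cap J$ and have total length at most $2|\Sigma_n\cap J|+C\Lambda^{-n}$.

(b) and (c). Cut $(0,1)$ at the points where the first component of $Q^m\theta$ lies in $\pi\mathbb Z$. These are nondegenerate critical points of the first coordinate of $\Phi(Q^m\theta)$. Approximating discriminants have critical points nearby, which lie in gaps. So the pieces between consecutive cuts are the limits of the bands $m$ generations later.

On a compact subinterval of $(0,1)$, $\Lambda^{-m}Q^m\theta'$ converges uniformly to a scalar function times $(1,\rho)$. Over all limit curves, these functions are equicontinuous and bounded below by a positive constant. So the pieces there shrink uniformly as $m\to\infty$, which gives (c).

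For fixed $N$ and $m\to\infty$, any $N$ consecutive pieces in this subinterval have asymptotically equal lengths. After rescaling they approach segments of the form \eqref{eq:segment}, whose starting points advance by $(\pi,\pi\rho)$. This rotation of $\{0,\pi\}\times\R/2\pi\mathbb Z$ is uniquely ergodic, since $\rho$ is irrational. Let $N\to\infty$ and let the subinterval exhaust $(0,1)$. We find that the piece containing a uniform point converges in law to \eqref{eq:segment} as $m\to\infty$, uniformly over limit curves.

Finally, fix $m$ and apply (a) at generation $n-m$. Since $\Lambda^n\mu_n\to\infty$, the set $\sigma_n\cap J$ differs from the union of the bands of $x_{n-m}$ contained in $J$ by a set of measure $o(\mu_n)$. Those bands are uniformly close to limit curves. Taking the limit along the sequence, and then letting $m\to\infty$, proves (b).
\end{proof}

\section{Loss at the cone points}

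\begin{proof}[Proof of Lemma~\ref{lem:loss}]
Changing the signs of $A$ and $B$ permutes the four cone points and affects only the signs of later traces. We work modulo these changes, near $(2,2,2)$, so that $\theta$ is taken modulo $\pi\mathbb Z^2$. Below, $r$ is small and fixed, and $o(1)$ refers to $\eps\to0$.

\emph{Local coordinates.} Use the symmetric matrix $q$ with
\[
q_{11}=2-x,\qquad q_{22}=2-y,\qquad q_{12}=(x+y-z-2)/2 .
\]
At $\Phi(\theta)$ it equals $\theta\theta^{\mathsf T}+O(|\theta|^4)$. So by \eqref{eq:Phi} the linear part of $T$ is $q\mapsto QqQ^{\mathsf T}$. Let $e_s$ be the contracting eigenvector of $Q$ with $\det(e_u,e_s)=1$, and write
\[
\theta=\xi e_u+\zeta e_s,\qquad q=q_+e_ue_u^{\mathsf T}+q_0(e_ue_s^{\mathsf T}+e_se_u^{\mathsf T})+q_-e_se_s^{\mathsf T}.
\]
Then $\xi=\ell\cdot\theta$ and $q_+=\ell^{\mathsf T}q\ell$, where $\ell=(e_{s,2},-e_{s,1})$ is a positive left eigenvector of $Q$. The multipliers of $q_+,q_0,q_-$ are $\Lambda^2,\pm1,\Lambda^{-2}$.

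The centre-stable manifold theorem \cite{Shub} gives a locally invariant $C^2$ graph $q_+=g(q_0,q_-)$, with $g(0)=0$ and $Dg(0)=0$. Put $F=q_+-g$. Since $F\circ T$ vanishes where $F$ does,
\begin{equation}\label{eq:FT}
F\circ T=(\Lambda^2+O(|q|))F .
\end{equation}
For $|\theta|=O(r)$ we have $F(\Phi(\theta))=\xi^2+O(r^4)$. Iterate \eqref{eq:FT} until $|\xi|\asymp r$. The errors sum geometrically, and we obtain the sharper estimate
\begin{equation}\label{eq:FPhi}
F(\Phi(\theta))=(1+O(r^2))\,\xi^2 .
\end{equation}
Define $H=\{|q_+|,|q_0|,|q_-|\le r^2,\ F<0\}$.

\emph{Every escape passes through $H$.} By Lemma~\ref{lem:escape}(b) and \eqref{eq:FPhi}, a surviving point $\bx_n\in H$ is within $o(1)$ of some $\Phi(\theta)$ with $\xi=o(1)$ and $|\zeta|\le r(1+O(r^2))$. By \eqref{eq:FT}, its image is again in $H$. Thus $U_n\subset U_{n-1}$.

The first escaped point $\bx_n$ of an orbit is within $o(1)$ of $\mathbb S$, and hence of the cone point. By the proof of Lemma~\ref{lem:escape}(a), it has $x,y\ge2$ and $z\ge xy/2$. So all entries of $q$ are nonpositive, and $q\ne0$ because $I>0$. Then $q_+\le-c|q|$ and $F<0$. By \eqref{eq:FT}, $\bx_{n-1}$ was already in $H$. Consequently
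\[
U_{n-1}\setminus U_n=\{E\in\Sigma_n\cap J:\ \bx_n\in H,\ \bx_{n-1}\notin H\}.
\]

\emph{The entry set.} At such points $\xi=o(1)$, and $|\zeta|$ lies between $r/\Lambda$ and $r$, up to factors $1+O(r^2)$. In this region $x$ and $y$ are less than $2-cr^2$. So we can choose $\theta=(a,b)$ with $x=2\cos a$ and $y=2\cos b$ exactly. Then \eqref{eq:inv} gives
\[
z=2\cos(a+b)-(1+o(1))\frac{\eps^2}{4\sin a\sin b}.
\]
Also $\partial_zF=-\ell_1\ell_2+O(r^2)$ and $\sin a\sin b=-(1+O(r^2))\ell_1\ell_2\zeta^2$. Together with \eqref{eq:FPhi}, these give
\[
F=(1+O(r^2))\,\xi^2-(1+O(r^2))\,\frac{\eps^2}{4\zeta^2}.
\]
Therefore, up to a factor $1+O(r^2+\delta)$ in each inequality, $U_{n-1}\setminus U_n$ is described by
\begin{equation}\label{eq:hole}
|\xi|<\frac{\beps}{2|\zeta|},\qquad \frac r\Lambda<|\zeta|<r .
\end{equation}

\emph{Averaging.} For a band $\B$ of $x_n$, let $\nu(\B)$ be the fraction of $\B$ on which $\bx_n\in H$ and $\bx_{n-1}\notin H$, divided by $\beps$. On a limit curve $\xi'>0$, by \eqref{eq:cone}. So the curve meets the segments $\{\xi=0,\ r/(2\Lambda)\le|\zeta|\le2r\}$ transversally, at finitely many points of $(0,1)$. Near these points the coordinates $(a,b)$ of the approximating bands converge in $C^1$. By compactness, $\nu\le C(r)$ eventually.

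On a segment \eqref{eq:segment} we have $\xi'=\pi$, so a crossing of \eqref{eq:hole} at $\zeta$ contributes $1/(\pi|\zeta|)$ to $\nu$. When $\tau$ is uniform, the point of the random segment is uniform on the torus $\R^2/\pi\mathbb Z^2$, which has area $\pi^2$ and area element $\mathrm d\xi\,\mathrm d\zeta$. So the expected number of crossings in $\mathrm d\zeta$ is $\mathrm d\zeta/\pi$. By Lemma~\ref{lem:typical}(b) and bounded convergence, eventually
\[
\frac{|U_{n-1}|-|U_n|}{\beps\mu_n}=(1+O(r^2+\delta))\cdot2\int_{r/\Lambda}^r\frac{\mathrm d\zeta}{\pi^2\zeta}=(1+O(r^2+\delta))\,\kappa .
\]

Lastly, $|U_n|\le|\Sigma_n\cap J|=(1+o(1))\mu_n$ by Lemma~\ref{lem:typical}(a). On $(\sigma_n\cap J)\setminus U_n$ we have $4-x_n^2=O(r^2)$, so this set has measure $O(r)\mu_n$ by Lemma~\ref{lem:typical}(b).
\end{proof}

\begin{thebibliography}{99}
\bibitem{KKT} M. Kohmoto, L. P. Kadanoff and C. Tang, Phys. Rev. Lett. \textbf{50}, 1870 (1983).
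\bibitem{Ostlund} S. Ostlund, R. Pandit, D. Rand, H. J. Schellnhuber and E. D. Siggia, Phys. Rev. Lett. \textbf{50}, 1873 (1983).
\bibitem{Davies} B. Davies, Van Hove singularities in the density of states of a chaotic dynamical system, arXiv:2404.12073.
\bibitem{DX} B. Davies and A. Y. Xiao, Spectral theoretic characterisation of Markov chain convergence, arXiv:2410.15829.
\bibitem{Suto} A. S\"ut\H{o}, The spectrum of a quasiperiodic Schr\"odinger operator, Commun. Math. Phys. \textbf{111}, 409 (1987).
\bibitem{Casdagli} M. Casdagli, Commun. Math. Phys. \textbf{107}, 295 (1986).
\bibitem{DG09} D. Damanik and A. Gorodetski, Hyperbolicity of the trace map for the weakly coupled Fibonacci Hamiltonian, Nonlinearity \textbf{22}, 123 (2009).
\bibitem{Cantat} S. Cantat, Bers and H\'enon, Painlev\'e and Schr\"odinger, Duke Math. J. \textbf{149}, 411 (2009).
\bibitem{DGY} D. Damanik, A. Gorodetski and W. Yessen, The Fibonacci Hamiltonian, Invent. Math. \textbf{206}, 629 (2016).
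\bibitem{DG11} D. Damanik and A. Gorodetski, Spectral and quantum dynamical properties of the weakly coupled Fibonacci Hamiltonian, Commun. Math. Phys. \textbf{305}, 221 (2011).
\bibitem{Mei} M. Mei, Spectra of discrete Schr\"odinger operators with primitive invertible substitution potentials, J. Math. Phys. \textbf{55}, 082701 (2014).
\bibitem{DFG} D. Damanik, J. Fillman and A. Gorodetski, Continuum Schr\"odinger operators associated with aperiodic subshifts, Ann. Henri Poincar\'e \textbf{15}, 1123 (2014).
\bibitem{SM} C. Sire and R. Mosseri, Spectrum of 1D quasicrystals near the periodic chain, J. Phys. France \textbf{50}, 3447 (1989).
\bibitem{RS} A. R\"udinger and C. Sire, J. Phys. A \textbf{29}, 3537 (1996).
\bibitem{WW} Z.-X. Wen and Z.-Y. Wen, Local isomorphisms of invertible substitutions, C. R. Acad. Sci. Paris S\'er. I \textbf{318}, 299 (1994).
\bibitem{Eastham} M. S. P. Eastham, \emph{The Spectral Theory of Periodic Differential Equations} (Scottish Academic Press, 1973).
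\bibitem{MO} V. A. Marchenko and I. V. Ostrovskii, A characterization of the spectrum of Hill's operator, Math. USSR-Sb. \textbf{26}, 493 (1975).
\bibitem{Moser} J. Moser, Comment. Math. Helv. \textbf{56}, 198 (1981).
\bibitem{DS} P. Deift and B. Simon, Almost periodic Schr\"odinger operators III, Commun. Math. Phys. \textbf{90}, 389 (1983).
\bibitem{Shub} M. Shub, \emph{Global Stability of Dynamical Systems} (Springer, 1987).
\end{thebibliography}

\end{document}
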